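# Must Every Pulse Make a Singularity in the CGHS Model?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The large $N$ equations of Callan, Giddings, Harvey and Strominger (CGHS) are commonly believed to develop divergent curvature for generic incoming matter, however weak. We prove that every smooth pulse which is small in an explicit norm has a global solution of bounded curvature on the weak coupling side of the critical line. This solution is unique among those regular at the line. It returns all of the incoming energy and relaxes to the vacuum. For pulses of fixed shape and duration $\tau$, we prove upper and lower bounds which place the loss of regularity at an energy of order $\kappa\lambda(\lambda\tau+\sqrt{\lambda\tau})$, for every $\tau$. We also prove that no nonzero pulse can be continued regularly through the critical line. No counterterm is added to the action.

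## 1. Introduction

The CGHS model [1] reduces the back reaction of Hawking radiation to a pair of partial differential equations. Its vacuum has a weakly coupled and a strongly coupled region, separated by a timelike critical line on which $e^{-2\phi}=\kappa=N/12$. The original hope was that infalling matter would pass smoothly into the strongly coupled region, which represents the horn of an extremal black hole.

Banks, Dabholkar, Douglas and O'Loughlin (BDDO) [2], and independently Russo, Susskind and Thorlacius (RST) [3], found instead that a shock wave of any energy makes the curvature diverge at the critical line. BDDO went on to argue, without claiming rigor, that a generic solution which reaches the line is singular there and that the exceptions are flat. The lesson drawn was that the vacuum is unstable under small perturbations [4].

Later work on the time dependent equations has been mostly numerical [5,6] or approximate [7], and has concentrated on black holes. Subcritical reflection and thresholds for collapse have been found after changing the model, by adding terms that make it soluble or by adding a boundary interaction [8–10]. The closest precedent for this paper is [8], where RST required finite curvature at the critical line of their soluble model. We borrow that boundary condition. More recent work removes the singularity by making the central charge negative [11], or derives a singularity theorem for evaporating black holes from the generalized second law [12]. We know of no global existence theorem for smooth pulses in the original equations, and no estimate of a threshold.

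We supply both here. Because the critical line is timelike, finite curvature there is a boundary condition, and it need not require any tuning of the incoming data. A suitable mass variable obeys an exact wave equation in which the line plays the role of the axis of a cylindrical wave. A sharp front focuses to infinite amplitude at such an axis, and this is the singularity of [2,3]. A weak smooth wave does not.

The claim of BDDO then separates into two parts. The divergence of the curvature is avoided by an open set of pulses, which includes pulses of arbitrarily large energy and pulses of arbitrarily large peak flux. The obstruction to entering the horn holds for every nonzero pulse, with no genericity assumption.

The pairing of a small data theorem with a criterion for collapse is modeled on Christodoulou's work on spherical collapse [13]. The use of $L^1$ norms of Fourier transforms [14] and the splitting of products by frequency [15] are standard tools. The proofs occupy the next section, and the last section discusses their scope.

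## 2. Singular Equations With Regular Solutions

*The CGHS Equations and Three Statements About Them*

Put $u=\lambda\sigma^-$, $v=\lambda\sigma^+$, $t=(u+v)/2$, $x=(v-u)/2$, and $e^{-2\phi}=\kappa e^{2r}$. In units $\lambda=1$ the metric is $-e^{2\rho}du\,dv$. With subscripts denoting derivatives, the equations of [1,2] are

$$2\rho_{uv}+4r_{uv}+Q=0,\qquad e^{2r}(2r_{uv}+Q)+\rho_{uv}=0,\qquad Q\equiv4r_ur_v+e^{2\rho},\tag{1}$$

$$e^{2r}(2r_{vv}-4r_v\rho_v)+\rho_{vv}-\rho_v^2+T_+(v)=0,\tag{2}$$

together with the analogue of (2) containing $T_-(u)$. Here $\kappa\lambda^2T_\pm=\frac12\sum(\partial_\pm f)^2-\kappa t_\pm$. If (2) is read as a definition of $T_+$, then (1) implies $\partial_uT_+=0$ by the Bianchi identity, and likewise $\partial_vT_-=0$. The vacuum is $r=x$, $\rho=0$, and the critical line is $r=0$.

A *pulse* is a smooth function $T(v)$ of compact support in $v\ge0$. Coherent $f$-waves with $t_+=0$ have $T\geq 0$. The *incoming conditions* are as follows:

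- The solution is the vacuum for $v\le0$.
- $T_+=T$ on the weak coupling side.
- As $u\to-\infty$, the functions $r-x$ and $\rho$ tend to zero with their first and second derivatives, uniformly for bounded $v$.

A smooth timelike critical line can be placed at $x=0$ by a choice of $u$. We therefore call a solution *regular* if it obeys the incoming conditions, is smooth on the closed half plane $x\ge0$, and has $r=0$ at $x=0$ and $r>0$ for $x>0$. As in [8], $T_-$ vanishes for $u\le0$ and is an output of the problem for $u>0$.

Write $T=\int e^{i\omega v}\hat T\,d\omega$ and define

$$\|T\|=\int\frac{|\hat T(\omega)|}{\sqrt{1+|\omega|}}\,d\omega.\tag{3}$$

The symbol $\lesssim$ means inequality up to an absolute constant, and $\asymp$ means that it holds both ways. We shall prove three statements.

**I.** *There is an $\epsilon>0$ such that every pulse with $\|T\|<\epsilon$ has a regular solution. Its curvature is bounded, and $|\rho|+|r-x|\lesssim\|T\|$ everywhere. As $t\to\infty$ it tends to the vacuum, with all derivatives, on bounded intervals of $x$. Its Bondi mass tends to $\int T\,dv$ as $u\to-\infty$ and to zero as $u\to+\infty$.*

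**II.** *Any pulse has at most one regular solution, and a regular solution has no trapped points. If $T\ge0$ has a regular solution, then for all $v_1$ and all $\delta>0$,*

$$\int_{v_1}^{v_1+\delta}T\,dv<7(\delta+\sqrt\delta).\tag{4}$$

**III.** *Let $T\not\equiv0$, with the origin chosen so that its support begins at $v=0$. For no $\eta>0$ does (1) have a solution on the two-sided region $u,v<\eta$ which obeys the incoming conditions, is $C^1$, and is smooth up to the critical line from each side.*

Statements I and II match. Take $T=(M/\delta)\,\theta(v/\delta)$, where $\theta\ge0$ is smooth, is supported in $[0,1]$, and has unit integral. Then $\hat T=M\hat\theta(\delta\omega)$, so

$$\|T\|\le M\min\Big(\delta^{-1}\!\int|\hat\theta|\,d\omega,\ \ \delta^{-1/2}\!\int|\hat\theta|\,|\omega|^{-1/2}d\omega\Big).$$

Hence there is a $c_\theta>0$, independent of $\delta$, such that

$$\text{a regular solution exists if } M<c_\theta(\delta+\sqrt\delta),\qquad\text{none exists if } M\ge7(\delta+\sqrt\delta).\tag{5}$$

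The physical energy is $\kappa\lambda M$ and the duration is $\tau=\delta/\lambda$.

*A Wave Equation for the Mass*

Define functions of $r$ by

$$b=\frac1{1-e^{-2r}},\qquad a=1+b,\qquad e^{2A}=e^{2r}|e^{2r}-1|,\qquad V=(3b-1)(b-1).$$

Then $A'=a$, $b'=-2b(b-1)$ and $V=a^2-a'-4b$. Away from the critical line, (1) is equivalent to $\rho_{uv}=bQ/2$ and $r_{uv}=-aQ/4$. In particular,

$$(e^Ar_v)_u=(e^Ar_u)_v=-\tfrac14ae^{A+2\rho}.$$

In a regular solution $e^Ar_v$ and $e^Ar_u$ vanish at $x=0$, so $r_v>0>r_u$ for $x>0$. The same signs hold at $x=0$, where (1) forces $Q=0$. Thus there are no trapped points.

Now introduce

$$p=2r_v,\qquad q=-\frac{e^{2\rho}}{2r_u},\qquad w=q-p,\qquad z=\rho_v,\qquad j=2z-\tfrac12aw.$$

Since $Q=-2wr_u$, the field equations give

$$p_u=awr_u,\qquad z_u=-bwr_u,\qquad q_v=jq.\tag{6}$$

The scalar curvature is $R=4b\mu$, where $\mu=w/q=1-(\nabla r)^2$. The usual local mass function is $e^{2r}\mu$. Our basic variables are

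$$W=e^Aw,\qquad \Pi=e^A(2pz-p_v).$$

For $r>0$ the constraint (2) becomes

$$T_+=\sqrt b\,\Pi+z^2-z_v.\tag{7}$$

Assume for the moment only $p=2r_v$, $q=p+w$ and the first two equations of (6), and put $D=q_v-jq$. Direct differentiation gives

$$W_v-jW=\Pi+e^AD,\qquad \Pi_u=ar_u(\Pi+jW-W_v)+Vr_ur_vW,$$

and therefore

$$\partial_u(W_v-jW)-Vr_ur_vW=e^AD_u.\tag{8}$$

A solution of the field equations has $D=0$, so it satisfies

$$W_v=jW+\Pi,\qquad\Pi_u=Vr_ur_vW.\tag{9}$$

Linearized about the vacuum, (9) reads $W_{tt}-W_{xx}+V(x)W=0$. The potential is positive, decays like $e^{-2x}$, and equals $3/(4x^2)+O(1/x)$ near zero. This is the centrifugal barrier for unit angular momentum in two space dimensions.

Across a shock of mass $M$, $W$ jumps by $M$ while $q$ is continuous. Just above the shock we then have $p=1-Me^{-A}$, which reproduces the $r^{-1/2}$ divergence found in [2,3].

*Linear Waves and a Hidden Axis*

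We need bounds, uniform in frequency, on the solutions of $g''=(V(x)+s^2)g$ for $\mathrm{Re}\,s\ge0$. Put

$$b_0=b(x)\asymp 1+1/x,\qquad k=1+|s|,\qquad\zeta=\min(1,kx),\qquad\Lambda=|s|+b_0\asymp k/\zeta.$$

In the variable $e^{-2x}$ the equation is hypergeometric. The solution asymptotic to $e^{-sx}$ is

$$\psi=e^{-sx}\,b_0^{1/2}\ {}_2F_1\!\left(\tfrac{s-1}2+\nu,\ \tfrac{s-1}2-\nu;\ 1+s;\ e^{-2x}\right),\qquad\nu=\tfrac12\sqrt{1+s^2}.$$

By Gauss's formula, $\psi\sim J(s)(2x)^{-1/2}$ as $x\to0$, where

$$J(s)=\frac{\Gamma(1+s)}{\Gamma(\frac{3+s}2+\nu)\,\Gamma(\frac{3+s}2-\nu)}.$$

The zeros of $J$ are at $s=-(m^2-1)/2m$ for $m=3,5,\dots$, so there is no growing mode and no zero mode. Together with Stirling's formula this gives $|J|\asymp k^{-1/2}$ on $\mathrm{Re}\,s\ge0$.

Let $\chi$ be the solution with $\chi\sim x^{3/2}/(\sqrt2J)$ at zero, so that $\psi\chi'-\psi'\chi=1$. We claim that for $i=0,1$,

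$$|e^{sx}\partial_x^i\psi|\lesssim k^{1/2}\zeta^{-1}\Lambda^{i-1/2},\qquad |e^{-sx}\partial_x^i\chi|\lesssim k^{-1/2}\zeta\,\Lambda^{i-1/2}(1+x).\tag{10}$$

To see this, use variation of constants in two regions.

- On $x\ge1/k$, treat $V$ as the perturbation. The kernel obeys $|e^{-sd}\sinh(sd)/s|\lesssim(1+d)/k$ for $d\ge0$, and $\int_{1/k}^\infty(1+y)V\,dy\lesssim k$.
- On $x\le1/k$, treat $V+s^2-3/(4x^2)=O(k/x)$ as a perturbation of the equation solved by $x^{3/2}$ and $x^{-1/2}$. The kernel is at most $x_>^{3/2}x_<^{-1/2}$, where $x_<$ and $x_>$ are the smaller and larger of $x,y$. The relevant integral is $\int_0^{1/k}y\,(k/y)\,dy=1$.

Apply Gronwall's inequality inward from infinity, first to $|e^{sx}\psi|$ and then to $x^{1/2}|\psi|$. Apply it outward from zero, first to $x^{-3/2}|\chi|$ and then to $|e^{-sx}\chi|/(1+x)$. In each region the derivative bound follows by differentiating the integral equation. All constants are independent of $s$, which proves (10).

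For $s=i\omega$ and $x\ge1$, the integral equation for $\psi$ also gives $|\psi-e^{-sx}|\lesssim(1+x)e^{-2x}$ and the first of the bounds

$$|\psi'+s\psi|\lesssim e^{-2x},\qquad|\chi'+s\chi-e^{sx}|\lesssim e^{-x}.\tag{11}$$

The second follows from $\psi(\chi'+s\chi)=1+\chi(\psi'+s\psi)$.

For $g(t,x)=\int e^{i\omega t}\hat g(\omega,x)\,d\omega$ we use norms $\|g\|_X=\int|\hat g(\omega,\cdot)|_X\,d\omega$, always with $s=i\omega$. The norm for $W$ is built from

$$|g|_{\mathcal W}=\sup_x e^{-x/2}\big(\Lambda^{1/2}|g|+\Lambda^{-1/2}|g'|\big)+\int_0^\infty e^{-x/2}b_0^{3/2}|g|\,dx.$$

Let $\mathcal G(x,y)=\chi(x_<)\psi(x_>)$. We solve $(\partial_t^2-\partial_x^2+V(x))U=F+\partial_uG$, with incoming flux $T$, by

$$\hat U=2\hat T\chi+\int_0^\infty\big[\hat F\,\mathcal G+\tfrac12\hat G\,(s+\partial_y)\mathcal G\big]dy.\tag{12}$$

At each frequency, measure the sources by

$$\mathcal N=\int_0^\infty e^{y/4}\big(\Lambda^{-1/2}|\hat F|+\Lambda^{1/2}|\hat G|\big)dy+\sup_ye^{y/4}\Lambda^{-1/2}|\hat G|.$$

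The basic linear estimate is

$$|\hat U|_{\mathcal W}\lesssim k^{-1/2}|\hat T|+\mathcal N.\tag{13}$$

Indeed, for $x\ne y$ and $i,l\in\{0,1\}$, (10) gives

$$|\partial_x^i\partial_y^l\mathcal G|\lesssim(1+x)\,\Lambda(x)^{i-1/2}\Lambda(y)^{l-1/2}\,\frac{\zeta(x_<)}{\zeta(x_>)}.$$

This controls the supremum in $|\hat U|_{\mathcal W}$. The jump of $\partial_y\mathcal G$ contributes $\hat G/2$ to $\hat U'$, and the last term of $\mathcal N$ covers it. For the integral in $|\hat U|_{\mathcal W}$ we need

$$\int_0^\infty e^{-x/2}(1+x)\,b_0^{3/2}\Lambda(x)^{-1/2}\,\frac{\zeta(x_<)}{\zeta(x_>)}\,dx\lesssim1 .$$

The part $x<1/k$ is at most a constant times $\int_0^1\min(\zeta/\zeta(y),\,\zeta(y)/\zeta)\,d\zeta/\zeta\le2$. The rest is at most a constant times $k^{-1/2}\int_{1/k}^\infty e^{-x/2}(1+x)b_0^{3/2}dx\lesssim1$. The term $2\hat T\chi$ is handled by the same integral with $\zeta(y)=1$. This proves (13).

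Applying $s+\partial_x$ to (12) and using (11), we also obtain

$$\big|\tfrac12(s+\partial_x)\hat U-\hat Te^{sx}\big|\lesssim e^{-x/4}\big(|\hat T|+k^{1/2}\mathcal N\big),\qquad x\ge1.\tag{14}$$

*Weak Pulses and Smooth Reflections*

We now prove I. Take as unknowns $W$, $h=r-x$ and $z$. We solve (8) with vanishing right side, together with the first two equations of (6):

$$(\partial_t^2-\partial_x^2+V(x))W=F+\partial_uG,\qquad F=\big(4V(r)r_ur_v+V(x)\big)W,\qquad G=8zW-2ae^{-A}W^2,\tag{15}$$

$$(\partial_t^2-\partial_x^2)h=S_1\equiv2ae^{-A}r_uW,\qquad z_u=S_2\equiv-be^{-A}r_uW.\tag{16}$$

We invert (15) by (12), and (16) by

$$\hat h=\int_0^\infty\frac{\sinh(sx_<)}{s}\,e^{-sx_>}\hat S_1\,dy,\qquad\hat z=2\int_x^\infty e^{s(x-y)}\hat S_2\,dy.\tag{17}$$

This defines a map $(W,h,z)\mapsto(\tilde W,\tilde h,\tilde z)$. The norms for $h$ and $z$, and two auxiliary norms, are built from

$$|g|_{\mathcal H}=\sup_x(\Lambda|g|+|g'|),\qquad|g|_{\mathcal Z}=\sup_x e^x|g|+\int_0^\infty e^x|sg-g'|\,dx,$$

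$$|g|_{\mathcal A}=\sup_x|g|,\qquad|g|_{\mathcal B}=\sup_x(\Lambda/b_0)^{1/2}|g|.$$

The weight $\Lambda/b_0=1+|\omega|/b_0$ is submultiplicative in $\omega$, so $\mathcal B\subset\mathcal A$ are Banach algebras. We adjoin to both the bounded functions of $x$ alone, regarded as having frequency zero. The norm $\|h\|_{\mathcal H}$ controls $h$ and $b_0h$ in $\mathcal B$, and it controls $h_u$ and $h_v$ in $\mathcal A$.

The coefficients in (15) and (16) obey

$$b_0/b=1+e^{-2x}b_0(1-e^{-2h}),\qquad e^{-A}=e^{-2r}b^{1/2},\qquad a=b(2-e^{-2r}),\qquad V=e^{-2r}b^2(2+e^{-2r}).$$

Expanding in powers of $h$ and $b_0h$, we find

$$be^{-A}=e^{-2x}b_0^{3/2}c_1,\qquad ae^{-A}=e^{-2x}b_0^{3/2}c_2,\qquad4V(r)r_ur_v+V(x)=e^{-2x}b_0^2\,c_3.$$

On a fixed small ball in $\mathcal H$, the maps $h\mapsto c_1,c_2\in\mathcal B$ and $h\mapsto c_3\in\mathcal A$ are bounded and Lipschitz. Moreover $c_3=0$ when $h=0$.

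Products become convolutions in $\omega$. It therefore suffices to bound $\mathcal N$, for a product of factors with frequencies $\omega_i$ summing to $\omega$, by the product of the norms of the factors. Write $\Lambda_i=|\omega_i|+b_0$. There are three terms.

1. *The term $F$.* Since $\Lambda^{-1/2}b_0^2\le b_0^{3/2}$, we have $\mathcal N\le|\hat c_3|_{\mathcal A}|\hat W|_{\mathcal W}$.

2. *The term $e^{-2x}b_0^{3/2}c_2W^2$ in $G$.* Use $\Lambda^{1/2}\le\sum\Lambda_i^{1/2}$. If the weight falls on a factor $W$, bound that factor by the supremum in its norm and the other $W$ by the integral. If it falls on $c_2$, it costs $b_0^{1/2}|\hat c_2|_{\mathcal B}$, and $b_0^{1/2}$ is absorbed into the supremum for one $W$. For the last term of $\mathcal N$, use $\Lambda^{-1/2}b_0^{3/2}\le b_0$ and the supremum for both factors $W$. In every case $e^{-2x}$ dominates the exponential weights.

3. *The term $zW$ in $G$.* Let $z$ have frequency $\omega_1$ and $W$ frequency $\omega_2$. If $|\omega_1|\le2|\omega_2|$, then $\Lambda\le3\Lambda_2$, and so $\Lambda^{1/2}|\hat z\hat W|\lesssim e^{-x/2}|\hat z|_{\mathcal Z}|\hat W|_{\mathcal W}$, which suffices. If $|\omega_1|>2|\omega_2|$, integrate by parts in (12) and count $z_uW+zW_u$ as part of $F$. The boundary terms vanish. Now $\Lambda\ge\Lambda_2$, so $|\hat W|$ and $\Lambda^{-1/2}|\widehat{W_u}|$ are both at most $e^{x/2}|\hat W|_{\mathcal W}$. Again $\mathcal N\lesssim|\hat z|_{\mathcal Z}|\hat W|_{\mathcal W}$.

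For (17), inspection of the kernels gives $|\hat h|_{\mathcal H}\lesssim\int(1+y)|\hat S_1|\,dy$ and $|\hat z|_{\mathcal Z}\lesssim\int e^y|\hat S_2|\,dy$. Since $r_u\in\mathcal A$, we also have $\iint e^y|\hat S_{1,2}|\,dy\,d\omega\lesssim\|W\|_{\mathcal W}$. Altogether,

$$\|\tilde W\|\le C_0\|T\|+C\|W\|\big(\|W\|+\|h\|+\|z\|\big),\qquad\|\tilde h\|+\|\tilde z\|\le C_1\|W\|.$$

The same multilinear bounds apply to differences. In particular,

$$\|\Delta\tilde h\|+\|\Delta\tilde z\|\le C_1\|\Delta W\|+C\|W\|\,\|\Delta h\|.$$

In the norm $\|W\|+(\|h\|+\|z\|)/(4C_1)$, the map is therefore a contraction of the ball of radius $2C_0\|T\|$ whenever $\|T\|<\epsilon$, for an absolute $\epsilon$. Iteration from zero converges to a fixed point. It remains to show that this is a regular solution with the stated properties.

**Causality.** Fix $x\ne y$ and multiply any kernel in (12) or (17) by $e^{-s(x-y)}$. By (10) the result is bounded and analytic in $\mathrm{Re}\,s>0$, and continuous up to the imaginary axis. The same holds for $e^{-sx}\chi$. By the Paley–Wiener theorem, such multipliers preserve support in $v\ge0$. All the iterates therefore vanish for $v\le0$, and so does their limit.

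**Smoothness for $x>0$.** Every estimate holds with the same constants if $d\omega$ is replaced by $(1+\eta|\omega|)^nd\omega$, because this weight is submultiplicative. Given $n$, the weighted norm of $T$ is still below $\epsilon$ for small enough $\eta>0$. Hence all $t$-derivatives of the fixed point lie in the same spaces. Equations (15) and (16) then give the higher $x$-derivatives inductively.

**The field equations.** Define $p=2r_v$, $w=e^{-A}W$, $q=p+w$ and $e^{2\rho}=-2qr_u$. The quantities $h$, $p-1$, $q-1$, $r_u+\frac12$ and $z$ are uniformly $O(\|T\|)$, and all their $t$-derivatives are bounded. Thus $r\asymp x$ and $\rho=O(\|T\|)$.

From (17), $(s+\partial_x)\hat h=\int_x^\infty e^{s(x-y)}\hat S_1\,dy$. It follows that $p-1$, $w$, $z$ and their $t$-derivatives are $O(e^{-x})$. So are $w_v$, $p_v=p_t-p_u$ and $z_v=z_t-z_u$ at large $x$. Hence $D\to0$ as $u\to-\infty$.

By (8) and (15), $D_u=0$, so $D=0$. Consequently $2\rho_v=q_v/q+r_{uv}/r_u=2z$, and (6) becomes (1).

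Equation (14) gives

$$W_v=T(v)+O(e^{-x/4}),\qquad x\ge1.\tag{18}$$

Also $jW=O(e^{-x/2})$. Letting $u\to-\infty$ in (7), we find $T_+=T$. The remaining incoming condition follows from $h=\int_0^vh_v\,dv$ and $\rho=\int_0^vz\,dv$, their $t$-derivatives, and $\partial_u=\partial_t-\partial_v$.

**Smoothness at $x=0$.** Equations (6) can be written

$$p_x=p_t-2awr_u,\qquad q_x=2jq-q_t,\qquad z_x=z_t+2bwr_u,\qquad r_{ux}=awr_u-r_{ut}.\tag{19}$$

Since $1-\mu=p/q$, the first two combine into

$$\mu_x+2ar_x\,\mu=H,\qquad H\equiv\frac pq\big[4z-\partial_t\log(pq)\big].$$

The integrating factor is $e^{2r}(e^{2r}-1)\equiv xE$, where $E$ is a smooth positive function of $r$ and $r/x=\int_0^1r_x(t,\xi x)\,d\xi$. Because $\mu$ is bounded,

$$\frac\mu x=\frac1E\int_0^1\xi\,(EH)(t,\xi x)\,d\xi.\tag{20}$$

Suppose that on $0<x<1$ all derivatives of $p,q,z,r_u$ involving at most $n$ differentiations in $x$ are bounded. We know this for $n=0$. By (20) the same then holds for $\mu/x$, and hence for $aw$ and $bw$. By (19) the supposition holds for $n+1$. The solution is therefore smooth up to $x=0$, uniformly in $t$, and $R=4b\mu$ is bounded everywhere.

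**Late times.** At fixed $x$, the Riemann–Lebesgue lemma shows that $h$, $W$, $z$, $h_t$ and $h_x$ tend to zero as $|t|\to\infty$. The uniform bounds on derivatives upgrade this to smooth convergence on bounded intervals of $x$.

The Bondi mass $m(u)$ is the limit of $e^{2r}\mu=\sqrt b\,W/q$ as $v\to\infty$. By (18) this limit exists, and for every $X\ge1$,

$$m(u)=W\big|_{x=X,\ t=u+X}+\int_{u+2X}^\infty T\,dv+O(e^{-X/4}).$$

Let $u\to\pm\infty$ and then $X\to\infty$. This completes the proof of I.

*Strong Pulses and Broken Mirrors*

Statement II needs no smallness. In a regular solution $r_u<0$, so $(v,r)$ are global coordinates. Let a dot denote $\partial_v$ at fixed $r$. Equations (6) and (9) give $p_r=aw$, $z_r=-bw$ and $\Pi_r=\frac12VpW$, while (7) gives $\Pi\to T$ as $r\to\infty$. The system thus closes on $p$ alone:

$$\dot p+\tfrac14(p^2)_r=2pz-e^{-A}\Pi,\qquad z=\int_r^\infty\beta\,dp,\qquad\Pi=T-\tfrac14\int_r^\infty\gamma\,d(p^2).\tag{21}$$

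The integrals are taken at fixed $v$, and

$$\beta=\frac b{1+b},\qquad\gamma=\frac{Ve^A}a=\frac{\sqrt b\,(3b-1)}{1+b}.$$

Both functions decrease with $r$. Also $\gamma(\infty)=1$, and $\gamma=O(r^{-1/2})$ at zero. Regularity implies $\Pi=0$ at $r=0$.

These signs yield a comparison principle: *if two regular solutions have $T_1\ge T_2$, then $p_1\le p_2$ as functions of $(v,r)$.*

Suppose not, and put $Y=p_1^2-p_2^2$. On some strip $0\le v\le v_*$, and for any $K>0$, the function $e^{-Kv}Y$ attains a positive maximum at a point $(v_0,r_0)$ with $v_0>0$. Let $Y_0>0$ be the value of $Y$ there, so that $\dot Y\ge KY_0$. Integration by parts gives

$$\int_{r_0}^\infty\gamma\,dY=-Y_0-\int_{r_0}^\infty|\gamma'|\,(Y_0-Y)\,dr<0.$$

This holds also when $r_0=0$. Therefore $\Pi_1>\Pi_2$ at the maximum, which forces $r_0>0$ and hence $Y_r=0$.

On the strip, $p_i$, $1/p_i$, $\dot p_i$ and $z_i$ are bounded. At the maximum we therefore have

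$$z_1-z_2=-\beta(p_1-p_2)+\int_{r_0}^\infty|\beta'|\,(p_1-p_2)\,dr\le CY_0 ,$$

with $C$ independent of $K$. Equation (21) now gives $\dot p_1-\dot p_2\le CY_0$, and so $\dot Y\le C'Y_0$. For $K>C'$ this is a contradiction.

Taking $T_1=T_2$ shows that $p(v,r)$ is unique. It determines $r(u,v)$ through $r_v=p/2$ and $r(u,u)=0$, and it determines $\rho$ through $q=p+p_r/a$. This proves uniqueness.

Now let $T\ge0$. Comparison with the vacuum gives $0<p\le1$. Integrating by parts in (21), we obtain

$$z\le\beta(1-p),\qquad T-\Pi\le\tfrac14\gamma(1-p^2).$$

Along an outgoing ray, $P=e^Ap$ obeys $P_v=e^A(2pz+\frac12ap^2)-\Pi$. Insert the two bounds and use $(b-1)e^A=\sqrt b$. The result is

$$P_v-P+T\le\sqrt b\,\Big[\frac34-\frac{p^2}4-\frac{1-p}a\Big]\le\frac34\sqrt b.\tag{22}$$

Follow the outgoing ray which has $e^{2r}=1+\delta$ at $v=v_1$. Initially $P\le\sqrt{\delta(1+\delta)}$. Since $r$ increases along the ray, $b\le(1+\delta)/\delta$ thereafter. But $P$ must still be positive at $v_1+\delta$, so (22) requires

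$$\int_0^\delta e^{-y}\,T(v_1+y)\,dy<\tfrac74\sqrt{\delta(1+\delta)}.$$

For $\delta\le1$ the mass in the interval is then less than $\frac74e\sqrt{2\delta}<7\sqrt\delta$. A longer interval is covered by at most $\delta+\sqrt\delta$ unit intervals. This proves (4), and with it II.

*No Way Down the Horn*

Suppose that a solution of the kind described in III exists. Near the origin $r_v>0>r_u$ by continuity, so the critical line is a smooth timelike curve. Redefine $u$ for $u>0$ to put it at $x=0$.

On each side, $w$ and $j=q_v/q$ are smooth up to the line. Equation (1) forces $w=0$ on it, so $W$ is $|x|^{3/2}$ times a smooth function. Since $r_x/r=1/x+O(1)$ and $r_t/r=O(1)$, (9) implies that near the origin

$$\Big|W_{tt}-W_{xx}+\frac{3W}{4x^2}\Big|\le C\Big(|W_t|+|W_x|+\frac{|W|}{|x|}\Big).\tag{23}$$

Consider first the strong coupling side, and put

$$I(t)=\int_{-t}^0\Big(W_t^2+W_x^2+\frac{3W^2}{4x^2}\Big)dx.$$

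There is no flux at $x=-t$, which borders the vacuum, and none at $x=0$. By (23), $I'\le CI$. Since $I(0)=0$, we conclude that $W=0$ for $x<0$ near the origin.

Next we cross the line. Equations (19) and (20) hold on both sides. They determine, recursively, every $x$-derivative of $p,q,z,r_u$ at $x=0$ from the values of these four functions along the line. Those values agree on the two sides because the solution is $C^1$. Hence $w$ vanishes to infinite order as $x\to0^+$, for $|t|\le\eta_1$ with some small $\eta_1>0$.

On the weak coupling side, put

$$\tilde I(x)=\int_{|t|\le\eta_1-x}\Big(W_t^2+W_x^2+\frac{W^2}{x^2}\Big)dt.$$

The endpoint terms in $\tilde I'$ are nonpositive, so (23) gives $\tilde I'\le C\tilde I/x$. Thus $x^{-C}\tilde I$ is nonincreasing. It tends to zero at $x=0$, so it vanishes. This shows that $W=\Pi=0$ in the triangle $u\ge-\eta_1$, $v\le\eta_1$, $x>0$.

Finally, take $0<\eta_2<\eta_1$ so small that $r>0>r_u$ in the strip $u\le-\eta_1$, $0\le v\le\eta_2$. This is possible by the incoming conditions. In the strip, (9) is a homogeneous linear Volterra system, with $W=0$ on $v=0$ and $\Pi=0$ on $u=-\eta_1$. Its only solution is zero.

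Letting $u\to-\infty$ in (7) now gives $T=0$ for $v\le\eta_2$. This contradicts the choice of origin and proves III.

## 3. Some Final Reflections

On the weak coupling side, the unmodified CGHS equations have a nonlinearly stable vacuum once finite curvature is imposed at the critical line. The threshold (5) differs from that of the soluble model of [8], where a black hole forms as soon as the flux exceeds the Hawking rate at any instant. Here a short pulse can have a peak flux of order $\delta^{-1/2}$ and still be reflected. The threshold energy nevertheless vanishes as $\delta\to0$, so the shock waves of [2,3] are always supercritical and could not have revealed the regular solutions.

One can see what remains of the singularity for a weak pulse. Attach to a regular solution a vacuum in $x<0$, matching proper times along the line. Then $r$ is $C^1$ and $\rho$ is continuous, but by III the derivative $\rho_x$ must jump somewhere. Equation (20) gives $R=2e^{-\rho}\rho_x$ at $x=0^+$. The regular solution is therefore curved at the critical line, and attaching the horn adds a delta function to its curvature. The flatness argument of [2] does not apply to it, because the relations obtained by setting $r=0$ in (1) hold only along a curve and not on an open set.

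The line reflects energy perfectly. On it $r_x=e^\rho$, and differentiating in $t$ shows that $r_{vv}-2r_v\rho_v=r_{uu}-2r_u\rho_u$. The two constraints then give

$$T_-=T+\rho_{tx}-\rho_t\rho_x\qquad\text{at }x=0.$$

This says that the total energy flux through the line, classical plus quantum, is zero. It is not the relation $T_-=T$ that Dirichlet or Neumann conditions on the $f$ fields would give in these coordinates. The same issue arises for the RST boundary condition [10], and we do not claim that a microscopic boundary condition realizes it. The $1/N$ expansion is also expected to be unreliable near the line [4]. Like the claim of BDDO, our results concern the semiclassical equations themselves.

We have located the threshold only up to constant factors, and have not shown that a single critical energy separates the two regimes in (5). Nor does II describe the spacetime that forms when regularity fails. The question of the horn, however, does not depend on the strength of the pulse. No pulse enters it through a regular geometry, so the horned remnants of [2] cannot be made by nonsingular evolution in this model.
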